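# A short proof of the classification of self-dual gradient Ricci solitons in neutral signature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brozos-Vázquez and García-Río proved that a self-dual gradient Ricci soliton of signature (2,2) is locally a conformally flat warped product where its gradient has nonzero norm, and a deformed Riemannian extension of an affine gradient Ricci soliton where its gradient is null. We give a short, self-contained proof. It uses no adapted frames, no tables of curvature components and no earlier classification theorem.

## 1. Introduction

A *gradient Ricci soliton* is a pseudo-Riemannian manifold $(M,g)$ with a function $f$, the *potential*, such that
$$\operatorname{Hes}f+\rho=\lambda g,\qquad \lambda\in\mathbb R, \tag{1}$$
where $\rho$ is the Ricci tensor. We call a vector *null* if it is nonzero and has zero norm.

An *affine surface* $(\Sigma,D)$ is a connected surface with a torsion-free connection. Given a symmetric 2-tensor $\Phi$ on $\Sigma$, the *deformed Riemannian extension* is the metric on the cotangent bundle $\pi:T^*\Sigma\to\Sigma$ given in canonical coordinates by
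$$g_{D,\Phi}=2\,dx^i dy_i+\big(\Phi_{ij}(x)-2y_k\Gamma^k_{ij}(x)\big)\,dx^i dx^j. \tag{2}$$
Here $\Gamma^k_{ij}$ are the Christoffel symbols of $D$. The triple $(\Sigma,D,h)$ is an *affine gradient Ricci soliton* if
$$\operatorname{Hes}^D h+2\rho^D_{\rm sym}=0. \tag{3}$$

**Theorem.** *Let $(M,g,f)$ be a self-dual gradient Ricci soliton of signature $(2,2)$.*

**(A)** *If $g(\nabla f,\nabla f)\ne0$ at $p$, then a neighbourhood of $p$ is isometric to a warped product $I\times_\varphi N$, where $N$ is a 3-manifold of constant curvature. This neighbourhood is locally conformally flat.*

**(B)** *If $\nabla f$ is null on a nonempty open set $S$, then $\lambda=0$ and $(S,g,f)$ is locally isometric to some $(T^*\Sigma,g_{D,\Phi},\pi^*h)$, where $h$ satisfies (3).*

*Conversely, let $(\Sigma,D)$ and $\Phi$ be arbitrary.*

**(C)** *The function $\pi^*h$ is a soliton potential for $g_{D,\Phi}$ if and only if $h$ satisfies (3), and then $\lambda=0$. If $D$ is not flat, in particular if $g_{D,\Phi}$ is not Ricci-flat, then every soliton potential for $g_{D,\Phi}$ has the form $\pi^*h$.*

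This is Theorem 1 of Brozos-Vázquez and García-Río [BG], with its hypothesis "non-trivial" made explicit. That hypothesis is used in [BG, §4] as $\nabla f\neq0$, and in [BG, §5] as $\rho\not\equiv0$. Our hypothesis in (C) is weaker. In Section 6 we also extend (B) across zeros of $\nabla f$ of finite order, and show that the remaining hypotheses cannot be dropped.

### Previous proofs

The Riemannian analogue of (A) is due to Chen and Wang [CW], building on Cao and Chen [CC]. In neutral signature, the proofs known to us are the original one [BG] and its variants for almost solitons [BGV] and generalized quasi-Einstein metrics [BGGV].

All three determine the Ricci operator by two separate computations, one in an orthonormal frame and one in a null frame. They obtain (A) from three quoted theorems on twisted and warped products.

For (B), the paper [BG] computes curvature components one by one and then applies a theorem of Afifi [Af]. The later papers instead quote the classification of self-dual Walker metrics [CGGV] and compare polynomial coefficients. In all three, the potential is found by a case analysis with Christoffel symbols.

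### What is new

The proof below replaces these steps with four short arguments.

1. **One lemma for both causal types.** The Ricci operator is scalar on the orthogonal complement of $\{v:\nabla f\wedge v\text{ is self-dual}\}$.
2. **A reflection.** In (A), a scalar ODE and a reflection replace the three quoted theorems.
3. **A trace.** In (B), the required curvature condition follows from $\operatorname{tr}W=0$. The normal form (2) is then derived directly.
4. **The Ricci identity.** In (C), it gives $R^D(\pi_*\nabla f,\cdot)=0$. This replaces the case analysis and also covers Ricci-flat extensions of non-flat connections.

We assume only textbook facts: the Ricci and Bianchi identities, the Gauss equation, the Frobenius theorem, and basic properties of the Hodge star and the Weyl tensor.

Several known ingredients are reproved. The expression in (7) is a multiple of the Cao–Chen tensor, whose self-duality was used in [CW, BG]. Step 2 of Section 4 is the argument of [BG]. The nilpotency of $W^+$ behind Step 3 is known for scalar-flat Walker metrics; see [LM]. Step 4 proves the cases we need of theorems of Walker [Wa] and Afifi [Af]. Formula (14) goes back to Patterson and Walker [PW]. For the viewpoint of projected connections in Section 5, see [De, §4].

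## 2. The key lemma

Write $\langle\,,\rangle$ for $g$, $\operatorname{Ric}$ for the Ricci operator and $\tau$ for the scalar curvature. Our conventions, also used for $D$, are
$$R(a,b)=[\nabla_a,\nabla_b]-\nabla_{[a,b]},\qquad \rho(b,c)=\operatorname{tr}\big(a\mapsto R(a,b)c\big).$$
On bivectors put $\langle a\wedge b,c\wedge d\rangle=\langle a,c\rangle\langle b,d\rangle-\langle a,d\rangle\langle b,c\rangle$. The curvature operator is defined by $\langle\mathcal R(a\wedge b),c\wedge d\rangle=\langle R(a,b)d,c\rangle$, and the Weyl operator by
$$\mathcal R(a\wedge b)=W(a\wedge b)+\tfrac12\big(\operatorname{Ric}a\wedge b+a\wedge\operatorname{Ric}b\big)-\tfrac{\tau}{6}\,a\wedge b. \tag{4}$$
Both operators are self-adjoint, and $\operatorname{tr}W=0$.

The Hodge star satisfies $*^2=1$ on bivectors. Its eigenbundles $\Lambda^\pm$ have rank three and are orthogonal, parallel and $W$-invariant. *Self-dual* means $W\Lambda^-=0$. In that case $W$ and its covariant derivatives take values in $\Lambda^+$.

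For a nonzero vector $\xi$, set
$$V_\xi=\{v:\ \xi\wedge v\in\Lambda^+\}.$$

**Lemma 1.** *If $\langle\xi,\xi\rangle\neq0$, then $V_\xi=\mathbb R\xi$. If $\xi$ is null, then $V_\xi$ is a plane containing $\xi$, and $V_\xi^\perp=V_\xi$.*

*Proof.* The star sends a bivector representing a plane $P$ to one representing $P^\perp$. So the bivector lies in $\Lambda^+$ or in $\Lambda^-$ exactly when $P=P^\perp$. No such plane contains a vector of nonzero norm.

A null $\xi$ lies in exactly two such planes, $\operatorname{span}(\xi,u_1)$ and $\operatorname{span}(\xi,u_2)$. They correspond to the two null lines of the Lorentzian plane $\xi^\perp/\mathbb R\xi$. One is self-dual and the other anti-self-dual, since otherwise $\operatorname{span}(\xi,u_1+u_2)$ would be a third. ∎

From now on $\xi=\nabla f$. Equation (1) reads $\nabla_z\xi=\lambda z-\operatorname{Ric}z$. So on any gradient Ricci soliton the Ricci identity gives
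$$(\nabla_a\rho)(b,c)-(\nabla_b\rho)(a,c)=\langle R(a,b)c,\xi\rangle. \tag{5}$$
Contracting (5) in $b,c$, and differentiating $\langle\xi,\xi\rangle$, we get
$$\nabla\tau=2\operatorname{Ric}\xi,\qquad \nabla\langle\xi,\xi\rangle=2(\lambda\xi-\operatorname{Ric}\xi). \tag{6}$$

**Lemma 2.** *In both cases (A) and (B), we have $\operatorname{Ric}\xi=\mu\xi$ for a function $\mu$, and*
$$\operatorname{Ric}=\nu\operatorname{Id}\ \text{ on }V_\xi^\perp,\qquad\text{where }\nu=\tfrac13(\tau-\mu).$$
*In case (B), $\mu=\lambda$.*

*Proof.* For a field $A$ of operators on bivectors, let $\delta A(z)=\sum_i(\nabla_{e_i}A)(e^i\wedge z)$, where $(e_i)$ and $(e^i)$ are any $g$-dual bases. The contracted second Bianchi identity, followed by (5), gives
$$\delta\mathcal R(z)=\sum_i e^i\wedge(\nabla_{e_i}\operatorname{Ric})z=\mathcal R(\xi\wedge z).$$
Applying $\delta$ to (4) therefore yields
$$\delta\mathcal R(z)=\delta W(z)+\tfrac14\nabla\tau\wedge z+\tfrac12\delta\mathcal R(z)-\tfrac16\nabla\tau\wedge z.$$
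By (6), this says that $\mathcal R(\xi\wedge z)-\frac13\operatorname{Ric}\xi\wedge z=2\,\delta W(z)$. Expand the first term by (4). Since $W$ and $\delta W$ take values in $\Lambda^+$, we obtain
$$3\,\xi\wedge\operatorname{Ric}z+(\operatorname{Ric}\xi-\tau\xi)\wedge z\in\Lambda^+\qquad\text{for all }z. \tag{7}$$

In case (A), taking $z=\xi$ gives $\operatorname{Ric}\xi\in V_\xi=\mathbb R\xi$. In case (B), (6) gives $\operatorname{Ric}\xi=\lambda\xi$.

In either case, (7) now becomes $\xi\wedge(\operatorname{Ric}z-\nu z)\in\Lambda^+$. Thus the self-adjoint operator $\operatorname{Ric}-\nu\operatorname{Id}$ takes values in $V_\xi$, and so it vanishes on $V_\xi^\perp$. ∎

## 3. Proof of (A)

Put $q=\langle\xi,\xi\rangle$. By the two lemmas, $\operatorname{Ric}=\nu\operatorname{Id}$ on $\xi^\perp$. By (6), the gradients of $q$ and $\tau$ are multiples of $\xi$. So near $p$, both $q$ and $\tau$ are functions of $f$. The same then holds for $\mu=\frac12\,d\tau/df$ and for $\nu$.

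Let $N$ be a small piece of the level set of $f$ through $p$. The flow of $Z=\xi/q$ identifies a neighbourhood of $p$ with $I\times N$, with $f$ as the coordinate on $I$. There $g=df^2/q+g_f$, where $g_f$ is the metric of the level set. On $\xi^\perp$,
$$\mathcal L_Zg=\frac2q\operatorname{Hes}f=\frac{2(\lambda-\nu)}{q}\,g.$$
The factor depends only on $f$, so $g_f=\varphi^2g_N$ for a positive function $\varphi$ on $I$. Put $\varepsilon=\operatorname{sign}q$, $dt=df/\sqrt{|q|}$ and $ds=dt/\varphi$. Then
$$g=\varepsilon\,dt^2+\varphi^2g_N=\varphi^2(\varepsilon\,ds^2+g_N).$$

The reflection $s\mapsto2s_0-s$ is conformal, reverses orientation and fixes the slice $s=s_0$ pointwise. At points of this slice it preserves $W$ and interchanges $\Lambda^+$ and $\Lambda^-$. Hence $W\Lambda^-=0$ forces $W=0$ there. As $s_0$ is arbitrary, $g$ is locally conformally flat.

Now (4) gives $\mathcal R(a\wedge b)=(\nu-\tau/6)\,a\wedge b$ for $a,b$ tangent to $N$. The shape operator of $N$ is $\pm(\lambda-\nu)|q|^{-1/2}\operatorname{Id}$. By the Gauss equation, $N$ has sectional curvature $\nu-\tau/6+(\lambda-\nu)^2/q$, which is constant on $N$. ∎

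## 4. Proof of (B)

Let $V=V_\xi=V^\perp$. It is a smooth plane field, being the kernel of a bundle map of constant rank.

**Step 1: the Ricci operator.** Since $\xi\in V^\perp$, Lemma 2 gives $\nu=\mu=\lambda$. So $\tau=4\lambda$ is constant, and (6) gives $\lambda\xi=0$. Therefore
$$\lambda=\tau=0,\qquad \operatorname{Ric}V=0,\qquad \operatorname{Im}\operatorname{Ric}\subset V. \tag{8}$$

**Step 2: $V$ is parallel.** For sections $u,v$ of $V$, the expression $\langle\nabla_zu,v\rangle$ is tensorial and skew in $u,v$. It vanishes for $u=\xi$, because $\nabla_z\xi=-\operatorname{Ric}z\in V$. A skew form on a plane with nonzero kernel is zero. Hence $\nabla_zu\in V^\perp=V$.

**Step 3: the curvature.** We claim that
$$R(v,z)u=0\qquad\text{for all }u,v\in V\text{ and all }z. \tag{9}$$
Let $\sigma\in\Lambda^+$ span $\Lambda^2V$. It is orthogonal to every $v\wedge z$ with $v\in V$, and in particular to itself. By (4) and (8),
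$$\mathcal R(v\wedge z)-W(v\wedge z)=\tfrac12\,v\wedge\operatorname{Ric}z\in\mathbb R\sigma\qquad(v\in V). \tag{10}$$
Each $R(a,b)$ preserves the parallel plane $V=V^\perp$, so $\mathcal R\sigma=0$. Taking $z\in V$ in (10) then gives $W\sigma=0$.

Thus $W$ kills $\Lambda^-\oplus\mathbb R\sigma$. Being self-adjoint, it takes values in the plane $\Lambda^+\cap\sigma^\perp$. Choose a basis $\sigma,\omega$ of this plane and write $W\omega=\alpha\sigma+\beta\omega$. Then $\beta=\operatorname{tr}W=0$.

So $W$ maps $\sigma^\perp=\Lambda^-\oplus\mathbb R\sigma\oplus\mathbb R\omega$ into $\mathbb R\sigma$. By (10), $\mathcal R(v\wedge z)\in\mathbb R\sigma$. Hence $\langle R(v,z)u,w\rangle=\langle\mathcal R(v\wedge z),w\wedge u\rangle=0$ for all $w$, which proves (9).

**Step 4: coordinates.** Being parallel, $V$ is integrable. Choose local functions $x^1,x^2$ with $V=\ker dx^1\cap\ker dx^2$. Their gradients $Y^k=\nabla x^k$ span $V^\perp=V$. By symmetry of the Hessian and Step 2,
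$$\langle\nabla_{Y^l}Y^k,z\rangle=\langle\nabla_zY^k,Y^l\rangle=0,$$
so $Y^1$ and $Y^2$ commute. Flowing along them from a surface transverse to $V$ gives coordinates $(x^1,x^2,y_1,y_2)$, on a box, with $Y^k=\partial/\partial y_k$. Since $g(Y^k,\cdot)=dx^k$,
$$g=2\,dx^idy_i+B_{ij}(x,y)\,dx^idx^j,\qquad B_{ij}=B_{ji}.$$
For any metric of this form,
$$\nabla dx^k=\tfrac12\mathcal L_{Y^k}g=\frac12\frac{\partial B_{ij}}{\partial y_k}\,dx^i\otimes dx^j. \tag{11}$$
That is, $\nabla_{Y^l}Y^k=0$ and $\nabla_{\partial_i}Y^k=\frac12(\partial B_{ij}/\partial y_k)Y^j$, where $\partial_i=\partial/\partial x^i$. Consequently
$$R(Y^l,\partial_i)Y^k=\frac12\frac{\partial^2B_{ij}}{\partial y_l\,\partial y_k}\,Y^j. \tag{12}$$

By (9), each $B_{ij}$ is affine in $y$, so $g$ has the form (2). Also $\partial f/\partial y_k=\langle\xi,Y^k\rangle=0$, so $f=h(x)$. Equation (3) for $h$ follows from the local identity (15) below. ∎

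## 5. Proof of (C)

Let $M=T^*\Sigma$, $g=g_{D,\Phi}$ and $V=\ker\pi_*=V^\perp$. Formula (11) now reads
$$\nabla dx^k=-\Gamma^k_{ij}\,dx^i\otimes dx^j=\pi^*(D\,dx^k).$$
So $V$ is parallel, and by the Leibniz rule $\nabla\pi^*A=\pi^*DA$ for every covariant tensor field $A$ on $\Sigma$. Applying this twice to 1-forms and skew-symmetrizing gives
$$\pi_*\big(R(a,b)c\big)=R^D(\pi_*a,\pi_*b)\,\pi_*c. \tag{13}$$

By (13), the map $z\mapsto R(z,b)c$ preserves $V$, and its trace on $TM/V$ is $\rho^D(\pi_*b,\pi_*c)$. Its adjoint is $z\mapsto R(z,c)b$, and $g$ makes $V$ dual to $TM/V$. So its trace on $V$ is $\rho^D(\pi_*c,\pi_*b)$. Adding the two traces, we get
$$\rho=2\pi^*\rho^D_{\rm sym}. \tag{14}$$
Therefore
$$\operatorname{Hes}(\pi^*h)+\rho=\pi^*\big(\operatorname{Hes}^Dh+2\rho^D_{\rm sym}\big). \tag{15}$$
The right side is degenerate, so it equals $\lambda g$ exactly when $\lambda=0$ and (3) holds. This proves the first assertion.

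Now let $D$ be non-flat, let $f$ be any soliton potential, and put $\xi=\nabla f$. By (14), $\nabla\rho$ is a pullback, so it vanishes whenever one of its arguments lies in $V$. Hence (5) gives
$$0=\langle R(v,b)c,\xi\rangle=\langle R(\xi,c)b,v\rangle\qquad\text{for all }v\in V\text{ and all }b,c.$$
By (13), this means $R^D(\pi_*\xi,\cdot)=0$. Since $\dim\Sigma=2$, we conclude that $\xi\in V$ over the nonempty open set where $R^D\ne0$.

By (14), $\operatorname{Im}\operatorname{Ric}\subset V$. So the section $[\xi]$ of $TM/V$ satisfies $\nabla_z[\xi]=\lambda[z]$. It vanishes on an open set, which forces $\lambda=0$. It is then parallel, so it vanishes everywhere. Thus $df$ annihilates $V$, and $f=\pi^*h$. ∎

This completes the proof of the theorem.

## 6. Complements on the hypotheses

Nothing in this section is used above.

**Every $g_{D,\Phi}$ is self-dual.** This known fact also follows from our formulas. Orient $T^*\Sigma$ so that a generator $\sigma$ of $\Lambda^2V$ lies in $\Lambda^+$. Formulas (12) and (14) give (9) and (10). So the form $\langle W\cdot,\cdot\rangle$ vanishes on the five-dimensional space $V\wedge TM=\sigma^\perp$, which contains $\Lambda^-$.

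**Flat connections must be excluded from the last assertion of (C).** For $g=2\,dx^idy_i$ and any $\lambda$, the function $\lambda x^iy_i+y_1$ is a soliton potential that is not a pullback.

**Part (B) extends across zeros of finite order.** Suppose that $\langle\xi,\xi\rangle\equiv0$ near $p$ and that $\xi$ does not vanish to infinite order at $p$. Then some $\eta=\nabla_{z_1}\cdots\nabla_{z_k}\xi$ is nonzero near $p$, and so $\{\xi\neq0\}$ is dense near $p$.

On this dense set, Step 2 gives $\eta\in V_\xi$, hence $V_\eta=V_\xi$. By continuity, $\eta$ is null near $p$, and the plane field $V=V_\eta$ is parallel, contains $\xi$ and satisfies (8). Steps 3 and 4 then apply unchanged.

**Part (B) can fail at a zero of infinite order.** For a nonzero $\chi\in C_c^\infty(\mathbb R)$, take $\Phi=0$ and $\Gamma^2_{11}=-\frac12\chi''(x^1)\,x^2$, with all other symbols zero. Then $2\rho^D=-\chi''\,dx^1\otimes dx^1$, so $h=\chi(x^1)$ satisfies (3).

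The resulting soliton equals $(g_0,0)$ outside a slab, where $g_0=2\,dx^idy_i$. The field $\nabla x^1$ is parallel, and it spans $\operatorname{Im}\operatorname{Ric}$ where $\chi''\neq0$. By an orientation-preserving isometry of $g_0$, we may replace $x^1$ by any affine function with null gradient. We use
$$u_s=x^1+s(x^2+y_2)-s^2y_1-s,\qquad\text{for which}\quad g_0(\nabla u_s,\nabla u_t)=-(s-t)^2.$$

For $0\le s\le1$ the hyperplanes $u_s=0$ are disjoint in a small closed ball about $0$, because $\partial_su_s<0$ there. Insert the solitons above in disjoint thin slabs around the hyperplanes $u_{1/n}=0$. Choose the functions $\chi_n$ so small that the perturbations have a small, $C^\infty$-convergent sum. The result is a smooth self-dual soliton with $\langle\xi,\xi\rangle\equiv0$, and it is not Einstein in any neighbourhood of $0$.

If a ball about $0$ were isometric to an open subset of some $(T^*\Sigma,g_{D,\Phi})$, it would carry a parallel plane field $V=V^\perp$ containing $\operatorname{Im}\operatorname{Ric}$. For large $n$, parallel transport would put both $\nabla u_{1/n}$ and $\nabla u_{1/(n+1)}$ in $V$ on the flat region between their slabs. This is impossible, because these two vectors are not orthogonal.
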